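\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\la}{\lambda}
\newcommand{\Car}{\mathcal C}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand\preview[2]{\medskip\noindent{\bf #1. }{\em #2}\medskip}

\begin{document}

\title{Modularity of three $c_2$ invariants in $\phi^4$ theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For three graphs of $\phi^4$ theory, we prove that the $c_2$ invariant is given at every prime by the Fourier coefficients of a newform. The forms have weights $4,6,8$ and levels $5,3,2$, and their occurrence was discovered numerically by Brown and Schnetz. The first two graphs are the cases with at most eight loops that had remained open, and the third appears to be the first proved case of weight greater than $6$. We realize the $c_2$ invariant as an eigenvalue of the Cartier operator and follow it through explicit correspondences, so that no singularities have to be resolved.
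\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}
The numbers that occur as Feynman periods are governed by the geometry of graph hypersurfaces, and much of our knowledge of this geometry comes from counting points over finite fields. For small graphs the count is a polynomial in the order of the field, and Kontsevich asked whether this is always so. Belkale and Brosnan \cite{bb} showed that it is not, but their method does not tell us what happens for the graphs of a physical theory. For these, one studies the following part of the count.

\begin{definition}[\cite{fq,k3}]\label{def:c2}
For a connected graph $G$, let $\Psi_G=\sum_T\prod_{e\notin T}x_e$, the sum being over the spanning trees of $G$. If $G$ has at least three vertices, the number of zeros of $\Psi_G$ in affine space over $\F_p$ is divisible by $p^2$. The quotient, taken mod~$p$, is the {\em $c_2$ invariant} of $G$ at $p$.
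\end{definition}

The graphs of $\phi^4$ theory are obtained by deleting a vertex $v$ from a $4$-regular graph $\Gamma$. By a theorem of Panzer and Yeats \cite[Corollary 1.9]{py}, the $c_2$ invariant of $\Gamma\setminus v$ at a prime does not depend on $v$, and we denote it by $c_2[\Gamma]_p$. If $\Gamma$ has $\ell+2$ vertices we say that it has $\ell$ {\em loops}. It is {\em primitive} if the only way to disconnect it by deleting at most four edges is to isolate a vertex.

\begin{definition}[\cite{mfqft}]\label{def:modular}
The graph $\Gamma$ is {\em modular} if there is a newform $\sum a_nq^n$ with integer coefficients such that $c_2[\Gamma]_p\equiv-a_p\bmod p$ for all primes $p$.
\end{definition}

We refer to primitive graphs by their names in Schnetz's census \cite{census}. The first modular example is due to Brown and Schnetz:

\begin{theorem}[\cite{k3}]\label{thm:bs}
The eight-loop graph $P_{8,37}$ is modular of weight $3$ and level~$7$.
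\end{theorem}

They went on to compute $c_2[\Gamma]_p$ for small $p$ and all primitive graphs with at most ten loops \cite{mfqft}, and found $16$ newforms that match the data. Up to eight loops, the $c_2$ invariant is $0$ or the negative of a Kronecker symbol, except for four graphs, all of which appeared to be modular:
$$\begin{array}{c|cccc}
\text{graph}&P_{8,37}&P_{8,38}&P_{8,39}&P_{8,41}\\\hline
(\text{weight},\text{level})&(3,7)&(4,5)&(3,8)&(6,3)
\end{array}$$
Logan \cite{logan} proved the identifications $(3,8)$, $(3,12)$ and $(4,13)$ by studying K3 surfaces and a rigid Calabi-Yau threefold with the help of a computer. For $(4,5)$ he constructed a threefold and conjectured a formula for its number of points. Schnetz's later and much larger table \cite[Table 1]{geom} marks one further modular entry, $(6,7)$, as proved. The entries $(4,5)$ and $(6,3)$ are recorded there as verified only for $p\le97$, and the ten-loop entry $(8,2)$ for $p\le47$.

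Our purpose is to prove these last three identifications. The newforms are
$$f_5=\eta(\tau)^4\eta(5\tau)^4,\qquad f_3=\eta(\tau)^6\eta(3\tau)^6,\qquad f_2=\eta(\tau)^8\eta(2\tau)^8,$$
and we write $a_{N,p}$ for the $p$th coefficient of $f_N$. The first graph leads to a quadratic twist of the pencil of K3 surfaces attached to the sums $\sum_k\binom nk^4$.

\preview{Theorem~\ref{thm:five}}{The graph $\Gamma_5=P_{8,38}$ satisfies $c_2[\Gamma_5]_p\equiv-a_{5,p}\bmod p$ for all primes~$p$.}

The second graph has no triangles, and it leads to a fivefold. The points of this fivefold describe tetrahedra, and by unfolding a tetrahedron into a plane we will convert them into rational functions of degree $3$ with four marked fibres.

\preview{Theorem~\ref{thm:three}}{Let $\Gamma_3=P_{8,41}$ be $K_{5,5}$ with a perfect matching removed. Then $c_2[\Gamma_3]_p\equiv-a_{3,p}\bmod p$ for all primes $p$.}

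Together with the work cited above, these results determine the $c_2$ invariant at all primes for every primitive graph with at most eight loops (Corollary~\ref{cor:eight}). The third graph has ten loops and leads to the sixth fibre power of the Legendre family.

\preview{Theorem~\ref{thm:two}}{Let $\Gamma_2$ be the Cartesian product of $K_{3,3}$ with an edge. Then $c_2[\Gamma_2]_p\equiv-a_{2,p}\bmod p$ for all primes $p$.}

In each case we start with a differential form on which the Cartier operator acts by $-c_2[\Gamma]_p$. Such an eigenvalue is unchanged by separable correspondences and by residues. We may therefore work in function fields and ignore the exceptional loci that complicate a count of points. Several of the ingredients have precedents. The $c_2$ invariant was studied in position space in \cite{bsy,doryn}, and as a coefficient of a power of a polynomial in \cite{py}; square roots were introduced into its reduction by Schnetz \cite{geom}; and our residues on exceptional divisors are analogous to Logan's subspace reduction \cite{logan}. As in Definition~\ref{def:modular}, we consider only primes, and we make no claim about prime powers or about the other conjectural entries of the tables.

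\section{Notation}\label{sec:notation}
Unless otherwise stated, $p$ is an odd prime. We always put $r=p-1$.

\begin{definition}
If $x=(x_1,\dots,x_n)$ is a group of variables, then $[x^r]F$ is the coefficient of $(x_1\cdots x_n)^r$ in $F$. We put
$$\la(a,b,c)=a^2+b^2+c^2-2ab-2bc-2ca=(a+b-c)^2-4ab.$$
For triples $A,b$ we abbreviate $\la(A_1,A_2,A_3)$ to $\la(A)$ and $\la(A_1b_1,A_2b_2,A_3b_3)$ to $\la(Ab)$. We also put $\eta_n=q^{n/24}\prod_{j\ge1}(1-q^{nj})$.
\end{definition}

\begin{definition}
We omit wedge signs, and write $dx$ or $d^nx$ for $dx_1\cdots dx_n$ and $\dlog x$ for $dx/(x_1\cdots x_n)$. If $F$ is a quadratic or a monic cubic polynomial, then $d^3F$ is the product of the differentials of its three variable coefficients. The symbol $\doteq$ denotes equality up to a factor in $\F_p^*$.
\end{definition}

\begin{definition}
Let $E_1,\dots,E_k$ be functions of $x$ and $y=(y_1,\dots,y_k)$, and fix a component of a level set of $E$ on which $J=\det(\partial E/\partial y)$ is not identically $0$. Then $dx\,dy/(dE_1\cdots dE_k)$ denotes the Poincar\'e residue $\pm dx/J$ on this component.
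\end{definition}

Up to sign, the Poincar\'e residue does not depend on the coordinates or on the variables that are eliminated. On the level set $E=0$, multiplying an $E_i$ by a function that is generically a unit divides the residue by that function.

\section{The Cartier operator on double covers}\label{sec:cartier}
We collect here the standard properties of the Cartier operator that will be used in every example.

Let $K$ be a finitely generated field of transcendence degree $n$ over $\F_p$, and choose $x_1,\dots,x_n\in K$ with $dx\ne0$. These form a separating transcendence basis, and every $f\in K$ is uniquely of the form $\sum f_a^px^a$ with $0\le a_i<p$. The {\em Cartier operator} on $n$-forms is given by $\Car(f\dlog x)=f_0\dlog x$. It does not depend on the choice of $x$ \cite{cartier}, and $\Car(g^p\omega)=g\,\Car(\omega)$. In particular, on $K(\sqrt g)$ we have
\begin{equation}\label{eq:root}
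\Car(\omega/\sqrt g)=\Car(g^{r/2}\omega)/\sqrt g.
\end{equation}

\begin{definition}
A nonzero $n$-form $\omega$ has {\em multiplier} $c\in\F_p$ if $\Car(\omega)=c\,\omega$.
\end{definition}

\begin{lemma}\label{lem:reduce}
If $\omega$ has multiplier $c$, then so does $\omega'$ in each of the following cases.
\begin{enumerate}
\item The fields of $\omega$ and $\omega'$ have a common finite extension on which $\omega\doteq\omega'\ne0$.
\item One of the forms is $\theta$, on $K$, and the other is $\theta\dlog a$, on $K(a)$, with $a$ transcendental over $K$.
\item With $\theta,a$ as in (2), we have $\omega=\theta\dlog a/\sqrt g$ and $\omega'=\theta/\sqrt{g(0)}$, where $g\in K(a)$ has neither a zero nor a pole at $a=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), a separating transcendence basis of either field remains one in the extension, so $\Car$ commutes with both inclusions. Statement (2) follows from $\Car(\theta\dlog a)=\Car(\theta)\dlog a$. For (3), write $g^{r/2}=u/v^p$ with $u,v\in K[a]$ and $v(0)\ne0$. By (\ref{eq:root}) we have $\Car(u\theta\dlog a)=cv\theta\dlog a$. If $u=\sum u_ja^j$, the left side is $\sum_ja^j\Car(u_{pj}\theta)\dlog a$. The constant terms give $\Car(u(0)\theta)=cv(0)\theta$, that is, $\Car(g(0)^{r/2}\theta)=c\theta$.
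\end{proof}

We say that $\omega$ {\em reduces} to $\omega'$ if one passes from $\omega$ to $\omega'$ by a sequence of these steps, and we call (3) {\em taking the residue} at $a=0$.

\begin{lemma}\label{lem:read}
Let $x_1,\dots,x_n$ be independent variables over $\F_p$.
\begin{enumerate}
\item If $F\ne0$ is a homogeneous polynomial of degree $n$, then $dx/F$ has multiplier $[x^r]F^r$.
\item If $g$ is a Laurent polynomial and $\dlog x/\sqrt g$ has multiplier $c$, then $c$ is the constant term of $g^{r/2}$. If instead $dx/\sqrt g$ has multiplier $c$, then $c=[x^r]g^{r/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The form $\Car(x^a\dlog x)$ is $x^{a/p}\dlog x$ if $p$ divides every $a_i$, and is $0$ otherwise. With (\ref{eq:root}) this gives (2). For (1), note that $x_1\cdots x_nF^r$ has degree $np$ and that all of its exponents are positive, so only $(x_1\cdots x_n)^p$ contributes.
\end{proof}

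\section{Power series and modular forms}\label{sec:series}
Each of our reductions will end with a coefficient of a power series in one variable. In this short section we identify these coefficients, using an argument familiar from the work of Beukers \cite{beukers}.

\begin{lemma}\label{lem:coord}
Let $A\in\Z[[t]]$ and $t\in q+q^2\Z[[q]]$, and write $A(t)\,q\frac{dt}{dq}=\sum b_nq^n$. Then $[t^r]A\equiv b_p\bmod p$.
\end{lemma}

\begin{proof}
The coefficient of $q^p$ in $t^{n-1}q\frac{dt}{dq}=\frac qn\frac{d(t^n)}{dq}$ is divisible by $p$ for $n<p$, is $1$ for $n=p$, and is $0$ for $n>p$.
\end{proof}

\begin{definition}\label{def:series}
Let
$$Z_5=\sum_{n,k\ge0}\binom nk^4t^n,\qquad Z_3=\sum_{n\ge0}\frac{(3n)!}{n!^3}t^n,\qquad Z_2=\sum_{n\ge0}\binom{2n}n^2t^n.$$
\end{definition}

\begin{proposition}\label{prop:series}
Modulo every odd prime $p$ we have
$$[t^r]\frac{Z_5}{\sqrt{1+4t}}\equiv a_{5,p},\qquad[t^r]Z_3^4\equiv a_{3,p},\qquad[t^r]Z_2^6\equiv a_{2,p}.$$
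\end{proposition}

\begin{proof}
We apply Lemma~\ref{lem:coord} to three known parametrizations.

First let $w=(\eta_2\eta_{10}/\eta_1\eta_5)^4=f_5(q^2)/f_5(q)$ and $t=w/(1+4w)^2$. By \cite[Theorem 4.2]{cooper},
$$t^3Z_5^4=(\eta_1\eta_2\eta_5\eta_{10})^4,\qquad q\frac{dt}{dq}=tZ_5\sqrt{(1+4t)(1-16t)}.$$
Thus $tZ_5^2=(1+4w)f_5$. Since $\sqrt{1-16t}=(1-4w)/(1+4w)$, we obtain
$$\frac{Z_5}{\sqrt{1+4t}}\,q\frac{dt}{dq}=f_5(q)-4f_5(q^2).$$

Next let $b=\eta_1^3/\eta_3$, $c=3\eta_3^3/\eta_1$ and $a=(b^3+c^3)^{1/3}$ be the cubic theta functions, and let $t=c^3/27a^3$. Then $Z_3=a$ and $q\frac{dt}{dq}=t(1-27t)a^2$ (\cite{borwein}, \cite[Chapter 4]{cooperbook}). Hence $Z_3^4\,q\frac{dt}{dq}=b^3c^3/27=f_3$.

Finally let $\theta_3=\sum q^{n^2}$ and $\theta_2,\theta_4$ be Jacobi's theta functions, and let $t=\theta_2^4/16\theta_3^4$. Classically $Z_2=\theta_3^2$ and $q\frac{dt}{dq}=t\theta_4^4$, while $\theta_2\theta_3\theta_4=2\eta_2^3$ and $\theta_3(-q)=\theta_4=\eta_1^2/\eta_2$. Hence $Z_2^6\,q\frac{dt}{dq}=\eta_2^{12}\theta_3^4=-f_2(-q)$.
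\end{proof}

\section{Graphs and distances}\label{sec:graphs}
We now attach to a graph a form with multiplier $-c_2[\Gamma]_p$, and rewrite it in terms of squared distances between points of $4$-space.

Throughout this section $\Gamma$ is a primitive graph with at least six vertices, $v,w$ are adjacent vertices, and the other neighbours of $w$ are called $1,2,3$. Let $H=\Gamma\setminus\{v,w\}$. If $H$ has $m$ vertices, then it has $n=2m-3$ edges. Call a spanning forest of $H$ {\em admissible} if it consists of two trees, one containing $1,2$ and the other containing $3$, and let $\Phi_H=\sum_F\prod_{e\notin F}x_e$, summed over admissible forests. The formula of Brown and Schnetz for a graph with a trivalent vertex, here $w$, reads as follows.

\begin{theorem}[{\cite[Lemma 24]{k3}}]\label{thm:trivalent}
For every prime $p$, the number of solutions of $\Psi_H=\Phi_H=0$ in $\F_p^n$ is congruent to $c_2[\Gamma]_p$ mod $p$.
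\end{theorem}

The degrees of $\Psi_H$ and $\Phi_H$ are positive and add up to the odd number $n$. Summing $(1-\Psi_H^r)(1-\Phi_H^r)$ over $\F_p^n$, we therefore obtain, for every prime $p$,
\begin{equation}\label{eq:coefficient}
-c_2[\Gamma]_p\equiv[x^r](\Psi_H\Phi_H)^r\bmod p.
\end{equation}

\begin{definition}\label{def:position}
To each vertex $i$ of $H$ attach a point $y_i=(\varphi_i,\psi_i,\varphi_i',\psi_i')$. We set $y_3=0$ and $\varphi_1'=\psi_2'=0$, and let the remaining $2n$ coordinates be independent variables, with volume form $dy$. Let $Q$ be the quadratic form $\varphi\psi+\varphi'\psi'$, and put $s_{ij}=Q(y_i-y_j)$.
\end{definition}

\begin{proposition}\label{prop:position}
The form $dy/\prod_{e\in H}s_e$ has multiplier $-c_2[\Gamma]_p$.
\end{proposition}

\begin{proof}
Let $\varphi$ denote the $n$ variables $\varphi_i,\varphi_i'$, and define $\psi$ likewise. Consider the trilinear form $T=\sum_ex_es_e=\varphi^tM(x)\psi$. The matrix $M$ has two diagonal blocks, both submatrices of the Laplacian of $H$ with edge weights $x_e$. In the first, row and column $3$ are deleted; in the second, rows $1,3$ and columns $2,3$. By the all-minors matrix-tree theorem,
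$$\det M=\pm\Psi_H(1/x)\,\Phi_H(1/x)\prod_ex_e^2,$$
so the right side of (\ref{eq:coefficient}) is $[x^r](\det M)^r$.

For any square matrix over a field $k$ of characteristic $p$ we have Glynn's identity \cite{glynn}
$$(\det M)^r=[\varphi^r]\prod_j\Bigl(\sum_i\varphi_iM_{ij}\Bigr)^r.$$
Indeed, the right side is the scalar by which $M$ acts on the top graded piece of $k[\varphi]/(\varphi_1^p,\dots,\varphi_n^p)$, so both sides are polynomials invariant under conjugation, and they agree on diagonal matrices. It follows that
$$[x^r](\det M)^r=[x^r\varphi^r]\prod_j\Bigl(\frac{\partial T}{\partial\psi_j}\Bigr)^r=[\varphi^r\psi^r]\prod_es_e^r.$$
The second equality holds over $\Z$, where both sides are $(r!)^n[x^r\varphi^r\psi^r]\exp T$. Now apply Lemma~\ref{lem:read}(1).
\end{proof}

\begin{definition}\label{def:scaffold}
Order the vertices of $H$, starting with $1,2,3$, and choose for each later vertex $i$ a set $S_i$ of three or four earlier vertices. Let $\mathcal E$ consist of the pairs $12,13,23$ and the pairs $ij$ with $j\in S_i$. We call these data a {\em scaffold} if $\mathcal E$ contains every edge of $H$ and every pair of elements of each $S_i$. With $s_{jj}=0$, we then put
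$$D_i=\begin{cases}\la(s_{jk},s_{jl},s_{kl})&\text{if }S_i=\{j,k,l\},\\ \det(s_{ij}+s_{ik}-s_{jk})_{j,k\in S_i}&\text{if }\#S_i=4.\end{cases}$$
These are polynomials in the $s_e$ for $e\in\mathcal E$. Let $\bar D_i$ be obtained from $D_i$ by setting $s_e=0$ for all edges $e$ of $H$.
\end{definition}

If $S_i=\{j,k,l,h\}$ consists of four neighbours of $i$, then
\begin{equation}\label{eq:box}
\bar D_i=\la(s_{jk}s_{lh},s_{jl}s_{kh},s_{jh}s_{kl}).
\end{equation}

\begin{proposition}\label{prop:scaffold}
Given a scaffold for which no $\bar D_i$ is $0$, the form
$$\prod_{e\in\mathcal E\setminus H}ds_e\Big/\sqrt{\textstyle\prod_i\bar D_i}$$
has multiplier $-c_2[\Gamma]_p$.
\end{proposition}

\begin{proof}
We change variables one vertex at a time. Every Jacobian below is nonzero, so by induction the new variables are algebraically independent. First,
$$s_{13}=\varphi_1\psi_1,\qquad s_{23}=\varphi_2\psi_2,\qquad s_{12}=(\varphi_1-\varphi_2)(\psi_1-\psi_2)-\varphi_2'\psi_1',$$
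so the six coordinates of $y_1,y_2$ contribute $\pm ds_{12}ds_{13}ds_{23}\dlog\varphi_1\dlog\varphi_2\dlog\varphi_2'$.

Now let $i$ be a later vertex, and regard the earlier points as constant. Let $B$ be the polar form of $Q$. It has determinant $1$, so for any vectors $z_1,\dots,z_4$ the square of the determinant of the linear forms $B(z_j,\cdot)$ is $\det B(z_j,z_k)$. Moreover
$$ds_{ij}=B(y_i-y_j,dy_i),\qquad B(y_i-y_j,y_i-y_k)=s_{ij}+s_{ik}-s_{jk}.$$
If $\#S_i=4$, we conclude that $d^4y_i=\pm\prod_{j\in S_i}ds_{ij}/\sqrt{D_i}$. The Jacobian is nonzero because four points with algebraically independent squared distances are affinely independent.

If $S_i=\{j,k,l\}$, then $y_j-y_k$ and $y_j-y_l$ have Gram determinant $-D_i\ne0$. After adjoining $\sqrt{D_i}$ we can choose an isotropic vector $z\ne0$ orthogonal to both. Put $t_i=B(y_i-y_j,z)$. The Gram determinant of $y_i-y_j,\,y_j-y_k,\,y_j-y_l,\,z$ is $D_it_i^2$, and so $d^4y_i=\pm ds_{ij}ds_{ik}ds_{il}\dlog t_i/\sqrt{D_i}$.

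On discarding the logarithmic factors just introduced, we see that the form of Proposition~\ref{prop:position} reduces to $\prod_{e\in H}\dlog s_e\prod_{e\in\mathcal E\setminus H}ds_e/\sqrt{\prod_i D_i}$. It remains to take the residue at $s_e=0$ for each edge $e$ of $H$.
\end{proof}

The square roots force us to treat $p=2$ separately. The following observation will suffice for two of the three graphs.

\begin{lemma}\label{lem:two}
Suppose that $H$ has an automorphism of order $2$ that exchanges $1,2$ and fixes $3$. If it fixes exactly $k$ vertices, and fewer than $2k-3$ edges join two of these, then $c_2[\Gamma]_2=0$.
\end{lemma}

\begin{proof}
By (\ref{eq:coefficient}), $c_2[\Gamma]_2$ is the parity of the number of partitions of the edges of $H$ into a spanning tree $T$ and an admissible forest $F$. Suppose that the automorphism fixes such a partition. A path in $T$ or $F$ between two fixed vertices is then fixed pointwise. Hence at least $k-1$ edges of $T$ and $k-2$ edges of $F$ join fixed vertices, contrary to hypothesis. So the partitions are exchanged in pairs.
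\end{proof}

\section{The first example: level $5$}\label{sec:five}
Let $\Gamma_5$ be the graph on the vertices $0,\dots,9$ with edges
$$05,07,08,09,\ 15,16,18,19,\ 25,26,27,29,\ 34,36,38,39,\ 45,46,47,\ 78.$$

\begin{remark}\label{rem:primitive}
A $4$-regular graph that is not primitive has a set of $k\ge2$ vertices, at most half of the total, that spans at least $2k-2$ edges. For a simple graph and $k\le6$, this forces more than two triangles. The only triangles of $\Gamma_5$ are $346$ and $078$, and our other two graphs are bipartite, so all three are primitive.
\end{remark}

\begin{theorem}\label{thm:five}
We have $c_2[\Gamma_5]_p\equiv-a_{5,p}\bmod p$ for all primes $p$.
\end{theorem}

\subsection{Reduction to a threefold}

\begin{proposition}\label{prop:five-a}
The form
\begin{equation}\label{eq:five-a}
\frac{\dlog u_1\dlog u_2\dlog u_3}{\sqrt{\la(1,u_1,1/u_2)\,\la(1,u_2,1/u_3)\,\la(1,u_3,1/u_1)}}
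\end{equation}
has multiplier $-c_2[\Gamma_5]_p$.
\end{proposition}

\begin{proof}
Take $v=0$, $w=9$ and the scaffold
$$S_4=\{1,2,3\},\quad S_5=\{1,2,4\},\quad S_6=S_7=\{1,2,3,4\},\quad S_8=\{1,3,7\}.$$
The variables in Proposition~\ref{prop:scaffold} are
$$(e,\alpha,\beta,\gamma,\delta,y,y')=(s_{12},s_{13},s_{23},s_{14},s_{24},s_{17},s_{37}).$$
We have $\bar D_4=\la(e,\alpha,\beta)$, $\bar D_5=\la(e,\gamma,\delta)$, $\bar D_6=(\alpha\delta-\beta\gamma)^2$, $\bar D_8=\la(\alpha,y,y')$, and, in the order $1,3,2,4$,
$$\bar D_7=\det\begin{pmatrix}2y&y+y'-\alpha&y-e&y-\gamma\\y+y'-\alpha&2y'&y'-\beta&y'\\y-e&y'-\beta&0&-\delta\\y-\gamma&y'&-\delta&0\end{pmatrix}.$$
The part of this matrix that is linear in $y,y'$ has rank $2$, so $\bar D_7$ has degree at most $2$ in these variables. Setting $y'=y$, and subtracting the second row and column from the first and the fourth from the third, we find that the coefficient of $y^2$ is $(\beta+\gamma-e)^2-4\alpha\delta$.

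Put $y=1/\varepsilon$ and $y'=(1+\sigma)/\varepsilon$. Then $dy\,dy'\doteq\varepsilon^{-2}\dlog\varepsilon\,d\sigma$, and $\varepsilon^2\bar D_8$ has the value $\sigma^2$ at $\varepsilon=0$. Taking residues at $\varepsilon=0$ and then at $\sigma=0$ gives
$$\frac{de\,d\alpha\,d\beta\,d\gamma\,d\delta}{(\alpha\delta-\beta\gamma)\sqrt{\la(e,\alpha,\beta)\,\la(e,\gamma,\delta)\,((\beta+\gamma-e)^2-4\alpha\delta)}}.$$
We use $\alpha\delta-\beta\gamma$ as a coordinate in place of $\delta$ and take one more residue, obtaining
$$\frac{de\,d\alpha\,d\beta\,d\gamma}{\alpha\sqrt{\la(e,\alpha,\beta)\,\la(e,\gamma,\beta\gamma/\alpha)\,\la(e,\beta,\gamma)}}.$$
With $(u_1,u_2,u_3)=(\alpha/\beta,\beta/e,e/\gamma)$, this is $\pm\dlog e$ times (\ref{eq:five-a}).
\end{proof}

\subsection{Proof of modularity}
The next change of variables replaces the three square roots by a single one, which depends on only one function of the new variables.

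\begin{proposition}\label{prop:five-b}
Let $F=(1-X_1)(1-X_3)(1-X_5)\bigl(1-\frac1{X_1X_3X_5}\bigr)$. Then (\ref{eq:five-a}) reduces to $\dlog X_1\dlog X_3\dlog X_5/\sqrt{F(F+4)}$.
\end{proposition}

\begin{proof}
Indices of $z,X$ are taken mod $6$ and those of $u,u'$ mod $3$. For independent variables $z_1,\dots,z_6$, put
$$u_i=z_iz_{i+3},\qquad u_i'=(1-z_i)(1-z_{i+3}),\qquad X_i=z_{i+1}(1-z_i).$$
Then $\la(1,u_i,u_i')=(z_i-z_{i+3})^2$ and $du_i\,du_i'\doteq(z_i-z_{i+3})dz_i\,dz_{i+3}$, while $u_{i+1}u_i'=X_iX_{i+3}$. Hence (\ref{eq:five-a}) pulls back to $\pm d^6z/\prod_{i=1}^3d(X_iX_{i+3})$ on the locus where all $X_iX_{i+3}$ are $1$.

The Jacobian of $X$ with respect to $z$ is $J=\prod z_i-\prod(1-z_i)$. On our locus it equals $u_1u_2u_3-(u_1u_2u_3)^{-1}\ne0$, so the form is $\pm\dlog X_1\dlog X_3\dlog X_5/J$. To express $J$ in terms of $X$, let
$$M_i=\begin{pmatrix}0&X_i\\-1&1\end{pmatrix},\qquad\text{so that}\qquad M_i\begin{pmatrix}z_i\\1\end{pmatrix}=(1-z_i)\begin{pmatrix}z_{i+1}\\1\end{pmatrix}.$$
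One eigenvalue of $M=M_6\cdots M_1$ is $\prod(1-z_i)$. Since $\det M=\prod X_i$, the other is $\prod z_i$. Therefore $J^2=(\tr M)^2-4$ on our locus. The trace is the sum of $\prod_{i\in I}(-X_i)$ over the subsets $I$ of $\Z/6\Z$ with no two consecutive elements, that is,
$$\tr M=\prod_{i\text{ odd}}(1-X_i)+\prod_{i\text{ even}}(1-X_i)-1+\sum_{i=1}^3X_iX_{i+3}.$$
When $X_{i+3}=1/X_i$ this is $F+2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:five}]
Let $p$ be odd. The constant term of $F^n$ is $\sum_k\binom nk^4$. By the last two propositions and Lemma~\ref{lem:read}(2),
$$-c_2[\Gamma_5]_p=\sum_j\binom{r/2}j4^j\,[t^{r-j}]Z_5=[t^r]\,Z_5\cdot(1+4t)^{r/2}.$$
Since $(1+4t)^{r/2}\equiv(1+4t)^{-1/2}\bmod(p,t^p)$, Proposition~\ref{prop:series} gives the result.

For $p=2$ we use the Martin invariant $\mathsf M$ of a $4$-regular graph, with the following properties from \cite[Section 1]{py}. It is the sum of the invariants of the three graphs obtained by deleting a vertex and joining its neighbours in pairs. With at least six vertices, $\mathsf M$ is even and $c_2\equiv\mathsf M/2\bmod2$. It vanishes if there is a $2$-edge cut, and across a $4$-edge cut it is twice the product of the invariants of the two graphs obtained by contracting one side. In particular, $4\mid\mathsf M$ for a graph on seven vertices with a multiple edge.

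Expanding $\Gamma_5$ at the vertices $6,8,5$ produces $27$ graphs on seven vertices. Such a graph is simple exactly when we add $13,24$ or $14,23$ at the first step, add $01,37$ or $03,17$ at the second, and repeat no edge at the third. This leaves seven graphs. The one with new edges $13,24,01,37,04,12$ is the complement of a triangle and a square, and has $\mathsf M=36$ \cite[Section 1]{py}. The other six are all complements of a heptagon, and so have the same even invariant. Thus $4\mid\mathsf M(\Gamma_5)$ and $c_2[\Gamma_5]_2=0$, in agreement with $a_{5,2}=-4$.
\end{proof}

\section{The second example: level $3$}\label{sec:three}
Let $\Gamma_3$ have vertices $1,\dots,5,1^*,\dots,5^*$, with $i$ adjacent to $j^*$ for $i\ne j$.

\begin{theorem}\label{thm:three}
We have $c_2[\Gamma_3]_p\equiv-a_{3,p}\bmod p$ for all primes $p$.
\end{theorem}

Take $v=5$ and $w=4^*$. Let $S_4=\{1,2,3\}$, and let each remaining $S_{j^*}$ be the set of neighbours of $j^*$ in $H$. With $i$ running over $\{1,2,3\}$ cyclically, put $A_i=s_{i+1,i+2}$ and $c_i=s_{i4}$. By Proposition~\ref{prop:scaffold} and (\ref{eq:box}), the form
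\begin{equation}\label{eq:three-a}
\omega=\frac{d^3A\,d^3c}{\sqrt{\la(A)\,\la(Ac)\prod_{i=1}^3\la(A_i,c_{i+1},c_{i+2})}}
\end{equation}
has multiplier $-c_2[\Gamma_3]_p$.

\subsection{Unfolding a tetrahedron}
The $A_i,c_i$ are the squared edge lengths of a tetrahedron, and four of the five factors under the square root belong to its faces. We will remove the square roots by placing the corresponding triangles in a plane with isotropic coordinates.

\begin{lemma}\label{lem:triangle}
Suppose that $\sum_{i=1}^3y_i=\sum_{i=1}^3y_i'=0$, and let $A_i=y_iy_i'$. Then $\la(A)=(y_1y_2'-y_2y_1')^2$. If $y_1,y_2,y_1',y_2'$ are independent, then
$$d^3A\dlog y_1/\sqrt{\la(A)}\doteq dy_1\,dy_2\,dy_1'\,dy_2'.$$
\end{lemma}

\begin{proof}
We have $A_3-A_1-A_2=y_1y_2'+y_2y_1'$, which gives the first statement. The Jacobian of $A_1,A_2,A_3-A_1-A_2$ with respect to $y_1',y_2,y_2'$ is $y_1(y_1y_2'-y_2y_1')$, which gives the second.
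\end{proof}

Conversely, if the $A_i$ and one of the $y_i$ are given and nonzero, we can solve for the other $y_i,y_i'$ after adjoining $\sqrt{\la(A)}$.

\begin{definition}\label{def:cubics}
Let $Y$ be the variety of triples $(F,G,\kappa)$, where $F,G$ are monic cubic polynomials, $G(0)\ne0$ and $\kappa\ne0,1$, on which the two functions
$$R=G(1)-F(1),\qquad R'=\frac{F(0)G(\kappa)-F(\kappa)G(0)}{\kappa}$$
vanish.
\end{definition}

A monic cubic is determined by its values at $0,1,\kappa$. So $Y$ is irreducible of dimension $5$, with coordinates $G,\kappa,F(0)$. At its generic point $F$ and $G$ are separable, because $F=G$ is allowed, and $G-F$ is a generic quadratic vanishing at~$1$.

\begin{proposition}\label{prop:three-b}
The form $\omega$ reduces to the following form on $Y$:
\begin{equation}\label{eq:three-b}
\frac{d\kappa\,d^3F\,d^3G}{\sqrt{\disc F\disc G}\;dR\,dR'}.
\end{equation}
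\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:triangle} to $A_i=y_iy_i'$ and to $A_ic_i=z_iz_i'$. This gives
$$\frac{d^3A\,d^3c\dlog y_1\dlog z_1}{\sqrt{\la(A)\la(Ac)}}\doteq\frac{dy_1\,dy_2\,dz_1\,dz_2}{y_1y_2y_3}\cdot\frac{dy_1'\,dy_2'\,dz_1'\,dz_2'}{y_1'y_2'y_3'}.$$
Put $u_i=z_i/y_i$. The equations $\sum y_i=\sum u_iy_i=0$ say that $y_i=\mu(u_{i+1}-u_{i+2})$ for some $\mu$, and up to sign the first factor on the right is
$$\frac{d^3y\,d^3u}{d(\sum y_i)\,d(\sum u_iy_i)}\doteq\frac{dy_1\,d^3u}{u_2-u_3}\doteq d\mu\,d^3u.$$
We treat the second factor in the same way and put $\kappa=1/\mu\mu'$. Then $c_i=u_iu_i'$ and $d\mu\,d\mu'\doteq\kappa^{-2}d\kappa\dlog\mu$. Hence $\omega$ reduces to
$$\frac{\kappa\,d\kappa\,d^3u\,d^3u'}{\sqrt{\la_1\la_2\la_3}},\qquad\la_i=\la\bigl(\kappa u_iu_i',\ \kappa u_{i+1}u_{i+1}',\ (u_{i+1}-u_i)(u_{i+1}'-u_i')\bigr).$$

For each $i$, introduce $\xi_i,\zeta_i$ as solutions of $E_i=E_i'=0$, where
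$$E_i=u_i(1-\zeta_i)-u_{i+1}(1-\xi_i),\qquad E_i'=u_i'(1-\kappa/\zeta_i)-u_{i+1}'(1-\kappa/\xi_i).$$
These equations state that the triples
$$(u_i\zeta_i,\ -u_{i+1}\xi_i,\ u_{i+1}-u_i),\qquad(\kappa u_i'/\zeta_i,\ -\kappa u_{i+1}'/\xi_i,\ u_{i+1}'-u_i')$$
have sum $0$. So they can be solved after adjoining $\sqrt{\la_i}$, and by the first part of Lemma~\ref{lem:triangle} their Jacobian with respect to $\log\zeta_i,\log\xi_i$ is $\pm\sqrt{\la_i}$. Our form becomes
$$\frac{\kappa\,d\kappa\dlog\xi\dlog\zeta\;d^3u\,d^3u'}{\prod_{i=1}^3dE_i\,dE_i'}.$$

We now eliminate $u,u'$ instead of $\xi,\zeta$. We have $\xi_i\ne1$: otherwise $\zeta_i=1$ and $(1-\kappa)(u_i'-u_{i+1}')=0$, whereas $\kappa,u,u'$ are independent. Similarly $\xi_i\ne\kappa$. Put $F=\prod(X-\xi_i)$ and $G=\prod(X-\zeta_i)$. Solving $E_1=E_2=0$ for $u_2,u_3$ has Jacobian $(1-\xi_1)(1-\xi_2)$, and it turns $E_3$ into $u_1R/((1-\xi_1)(1-\xi_2))$. So we may replace $d^3u/\prod dE_i$ by $\dlog u_1/dR$. In the same way we may replace $d^3u'/\prod dE_i'$ by
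$$\dlog u_1'\Big/d\Bigl(\frac{G(\kappa)}{G(0)}-\frac{F(\kappa)}{F(0)}\Bigr)=\frac{F(0)G(0)}{\kappa}\cdot\frac{\dlog u_1'}{dR'}.$$
The field in which we are working has transcendence degree $7$ and is algebraic over the field generated by $F,G,\kappa,u_1,u_1'$. Hence $(F,G,\kappa)$ is the generic point of $Y$, and we may discard $\dlog u_1\dlog u_1'$. Finally $F(0)\dlog\xi\doteq d^3F/\sqrt{\disc F}$, and likewise for $G$.
\end{proof}

\subsection{Proof of modularity}
On $Y$, the function $F/G$ of degree $3$ has four distinguished fibres: its zeros, its poles, the fibre containing $\infty$ and $1$, and the fibre containing $0$ and $\kappa$. We use the third to choose a coordinate, and the other three then enter the form symmetrically.

\begin{proposition}\label{prop:three-c}
Let
$$b(U,V)=U(U-1)V(V-1)-\alpha(U-1)(V-1)-\beta UV,$$
and let $\delta(U)$ be its discriminant with respect to $V$. Then (\ref{eq:three-b}) reduces to
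\begin{equation}\label{eq:three-c}
\frac{d\alpha\,d\beta\,dU_1\,dU_2\,dU_3}{\sqrt{\delta(U_1)\delta(U_2)\delta(U_3)}}.
\end{equation}
\end{proposition}

\begin{proof}
Put $N(T)=T(T-1)$ and $P(T)=TN(T)+\alpha(T-1)+\beta T$, so that
\begin{equation}\label{eq:bezout}
P(U)N(V)-P(V)N(U)=(U-V)\,b(U,V).
\end{equation}
On $R=0$ write $G-F=m(X-1)(X-1-\ell)$; both $m$ and $\ell$ are nonzero on $Y$. For fixed $F$ we have $d^3G/dR\doteq m\,dm\,d\ell$. Now substitute $X=1+\ell T$. There are unique $\alpha,\beta,\sigma_1,\sigma_2$ with
$$F=\ell^3(P+\sigma_1N),\qquad G=\ell^3(P+\sigma_2N),\qquad\sigma_2-\sigma_1=m/\ell.$$
The points $X=0,\kappa$ correspond to $T=U,V$, where $U=-1/\ell$ and $V=(\kappa-1)/\ell$. In the new coordinates,
$$d\kappa\,d^3F\,m\,dm\,d\ell\doteq(\ell\,dV)(\ell^6d\alpha\,d\beta\,d\sigma_1)\,m\,(\ell\,d\sigma_2)(\ell^2dU).$$
By (\ref{eq:bezout}) we have $R'=-\ell^4m\,b(U,V)$. Also $\disc F\disc G=\ell^{12}\Delta(\sigma_1)\Delta(\sigma_2)$, where $\Delta(\sigma)=\disc(P+\sigma N)$. The factors $\ell^{10}m$ cancel, and (\ref{eq:three-b}) becomes
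$$d\alpha\,d\beta\cdot\frac{d\sigma_1}{\sqrt{\Delta(\sigma_1)}}\cdot\frac{d\sigma_2}{\sqrt{\Delta(\sigma_2)}}\cdot\frac{dU\,dV}{db}$$
on the irreducible hypersurface $b=0$. The last factor is $\pm dU/\sqrt{\delta(U)}$.

To put the other two in this shape, fix $\alpha,\beta$ and let $T_1,T_2,T_3$ be the roots of $P+\sigma N$. By (\ref{eq:bezout}) we have $b(T_1,V)=N(T_1)(V-T_2)(V-T_3)$, so $\delta(T_1)=N(T_1)^2(T_2-T_3)^2$. Differentiating the equation for $T_1$ gives
$$N(T_1)\,d\sigma+(T_1-T_2)(T_1-T_3)\,dT_1=0.$$
Hence $d\sigma/\sqrt{\Delta(\sigma)}=\pm dT_1/\sqrt{\delta(T_1)}$.
\end{proof}

\begin{remark}
For general $\alpha,\beta$ the curve $b=0$ is the Galois closure of the map $P/N$ of degree $3$. It has genus $1$, and the $3$-cycles act on it by translations. This accounts for the level, although we will not need it.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Let $p$ be odd. By Lemma~\ref{lem:read}(2) applied to (\ref{eq:three-c}), we have $-c_2[\Gamma_3]_p=[\alpha^r\beta^r]h^3$, where $h=[U^r]\delta^{r/2}$. A quadratic $g=a(V-v_1)(V-v_2)$ satisfies
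$$[V^r]g^r=a^r\sum_{k=0}^rv_1^kv_2^{r-k}=(\disc g)^{r/2}$$
in characteristic $p$. Therefore
$$h=[U^rV^r]\,b^r=\sum_{i+j\le r}\frac{r!\,(-\alpha)^i(-\beta)^j}{i!\,j!\,(r-i-j)!}\binom{r-j}i^2=\sum_{i+j\le r}\binom{i+j}i^3\alpha^i\beta^j.$$
We may work modulo $(\alpha^p,\beta^p)$, and there the restriction on $i+j$ may be dropped. MacMahon's identity \cite{macmahon} states that
$$\sum_{i,j\ge0}\binom{i+j}i^3\alpha^i\beta^j=\frac1{1-\alpha-\beta}\,Z_3\Bigl(\frac{\alpha\beta}{(1-\alpha-\beta)^3}\Bigr).$$
Since $(1-\alpha-\beta)^{-3k-3}\equiv(1-\alpha-\beta)^{3(r-k)}\bmod(\alpha^p,\beta^p)$, we conclude that
$$[\alpha^r\beta^r]h^3=\sum_{k=0}^r\frac{(3(r-k))!}{(r-k)!^3}\,[t^k]Z_3^3=[t^r]Z_3^4.$$
By Proposition~\ref{prop:series} this is $a_{3,p}$.

For $p=2$, consider the automorphism $(1\,2)(1^*\,2^*)$ of $H$. Its four fixed vertices $3,4,3^*,5^*$ span three edges, so $c_2[\Gamma_3]_2=0$ by Lemma~\ref{lem:two}. This agrees with $a_{3,2}=-6$.
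\end{proof}

\subsection{Graphs with at most eight loops}
The following consequence, unlike our three theorems, relies on computer calculations from \cite{k3,mfqft,logan}.

\begin{corollary}\label{cor:eight}
Let $\Gamma$ be a primitive graph with at least three and at most eight loops. Then either $\Gamma$ is modular, or there is a $d\in\{0,1,4,-3,-4\}$ such that $c_2[\Gamma]_p\equiv-\bigl(\frac dp\bigr)\bmod p$ for all primes $p$.
\end{corollary}

\begin{proof}
The reductions of \cite{mfqft} (see also \cite{geom}) give the second alternative except for $P_{8,37},P_{8,38},P_{8,39},P_{8,41}$. They assume that $c_2$ is independent of the deleted vertex, which holds at primes by \cite{py}. The graphs $P_{8,37}$ and $P_{8,39}$ are modular by Theorem~\ref{thm:bs} and \cite{logan}. The graphs $\Gamma_5$ and $\Gamma_3$ are primitive with eight loops, and the values of $-c_2$ at $p=3,5,7$ are $(2,0,6)$ and $(0,1,2)$. Among the possibilities just listed, these occur only for $P_{8,38}$ and $P_{8,41}$ respectively. So Theorems~\ref{thm:five} and~\ref{thm:three} cover the two remaining graphs.
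\end{proof}

\section{The third example: level $2$}\label{sec:two}
Let $\Gamma_2$ have vertices $1,\dots,6,1^*,\dots,6^*$, with $i$ adjacent to $j^*$ if $i=j$ or if exactly one of $i,j$ is at most $3$. This is the Cartesian product of $K_{3,3}$ with an edge.

\begin{theorem}\label{thm:two}
We have $c_2[\Gamma_2]_p\equiv-a_{2,p}\bmod p$ for all primes $p$.
\end{theorem}

\subsection{Reduction to a pair of quadratics}
For a quadratic polynomial $g$ we write $g(\infty)$ for its leading coefficient.

\begin{proposition}\label{prop:two-a}
Let $g,h$ be generic quadratic polynomials. Then the form
\begin{equation}\label{eq:two-a}
\frac{d^3g\,d^3h\,db_1\,db_2\,db_3\,db_4}{\sqrt{\prod_{T\in\{b_1,b_2,b_3,b_4,0,\infty\}}g(T)h(T)}}
\end{equation}
has multiplier $-c_2[\Gamma_2]_p$.
\end{proposition}

\begin{proof}
Take $v=6$ and $w=6^*$. Let $S_4=\{1,2,3\}$ and $S_5=\{1,2,3,4\}$, and let each $S_{j^*}$ be the set of neighbours of $j^*$ in $H$. With $i$ running over $\{1,2,3\}$ cyclically, put $A_i=s_{i+1,i+2}$, $b_i=s_{i4}$, $c_i=s_{i5}$, and let $e=s_{45}$. Proposition~\ref{prop:scaffold} gives the form
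$$\frac{d^3A}{\sqrt{\la(A)\la(Ab)\la(Ac)}}\cdot\frac{d^3b\,d^3c\,de}{\sqrt{D_5\prod_{i=1}^3\la(b_i,c_i,e)}}.$$
In the notation of Definition~\ref{def:position}, $D_5$ is also the Gram determinant of $y_2-y_1,\dots,y_5-y_1$. At $A=0$ the upper left $2\times2$ block of this Gram matrix vanishes, and $D_5$ becomes $W^2$, where
$$W=(b_1-b_2)(c_1-c_3)-(b_1-b_3)(c_1-c_2).$$
The first factor of our form is invariant under scaling $A$. In the coordinates $A_1/A_3,A_2/A_3,A_3$ we may therefore take the residue at $A_3=0$ and then restore $\dlog A_3$. The effect is to replace $\sqrt{D_5}$ by $W$.

Define $\mu,b_4$ by $c_i=\mu(b_i-b_4)$ for $i=1,2$. For fixed $b_1,b_2,b_3$ we have $d^3c\doteq\mu\,d\mu\,db_4\,dW$, and $W=0$ means that $c_3=\mu(b_3-b_4)$. Take the residue at $W=0$; the factor $\mu$ cancels against $\sqrt{\la(Ac)}$. Then multiply by $\dlog\rho$ for a new variable $\rho$, and replace $\mu,e$ by $\mu/\rho,e/\rho$. The result is
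\begin{equation}\label{eq:two-b}
d^4b\cdot\frac{d^3A}{\sqrt{g(\infty)g(0)g(b_4)}}\cdot\frac{d\rho\,d\mu\,de}{\sqrt{h(b_1)h(b_2)h(b_3)}},
\end{equation}
where
$$g(T)=\la\bigl(A_1(T-b_1),A_2(T-b_2),A_3(T-b_3)\bigr),\qquad h(T)=\la\bigl(\rho T,\mu(T-b_4),e\bigr).$$

For fixed $b_1,\dots,b_4$ the variables have now separated, and we treat the two factors in turn. For $i\le3$ we have $g(b_i)=L_i^2$, where
$$L_i=A_{i+1}(b_i-b_{i+1})+A_{i+2}(b_{i+2}-b_i)\qquad(\text{indices mod }3).$$
The determinant of these linear forms in $A$ is $2\Pi$, where $\Pi=(b_1-b_2)(b_2-b_3)(b_3-b_1)$. Hence
$$d^3g\doteq\frac{dg(b_1)\,dg(b_2)\,dg(b_3)}{\Pi}\doteq L_1L_2L_3\,d^3A\doteq\sqrt{g(b_1)g(b_2)g(b_3)}\,d^3A.$$
Similarly $h(\infty),h(0),h(b_4)$ are the squares of $\rho-\mu$, $\mu b_4+e$, $\rho b_4-e$. These linear forms have determinant $\pm2b_4$, so
$$d^3h\doteq\frac{dh(\infty)\,dh(0)\,dh(b_4)}{b_4}\doteq\sqrt{h(\infty)h(0)h(b_4)}\,d\rho\,d\mu\,de.$$
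Substituting in (\ref{eq:two-b}) gives (\ref{eq:two-a}).
\end{proof}

\subsection{Proof of modularity}
The form (\ref{eq:two-a}) describes six points on the curve of genus $1$ that is branched at the roots of $gh$. It remains to put this curve in Legendre form.

\begin{proposition}\label{prop:two-c}
The form (\ref{eq:two-a}) reduces to
\begin{equation}\label{eq:two-c}
dt\prod_{i=1}^6\frac{db_i}{\sqrt{b_i(b_i-1)(b_i-t)}}.
\end{equation}
\end{proposition}

\begin{proof}
On the space of ten points $z_1,\dots,z_4,b_1,\dots,b_6$ of the projective line, consider
$$\Theta=\frac{(z_1-z_2)(z_3-z_4)\,d^4z\,d^6b}{\sqrt{\prod_{i,j}(b_i-z_j)}}.$$
The coefficient of $\Theta^{\otimes2}$ is a product of powers of differences and has degree $-4$ in each variable, so $\Theta^{\otimes2}$ is invariant under $\mathrm{PGL}_2$. Contract $\Theta$ with the vector fields $\sum x^k\partial/\partial x$ for $k=0,1,2$, where $x$ runs over the ten variables. The square of the resulting form descends to the quotient by $\mathrm{PGL}_2$. On a slice where three points $x_1,x_2,x_3$ are fixed, the contracted form is obtained by replacing $dx_1dx_2dx_3$ with $\pm(x_1-x_2)(x_2-x_3)(x_3-x_1)$, and passing to the limit if one of them is $\infty$. Any two such slices are birational over $\F_p$, and the forms on them agree up to sign.

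The slice $(z_1,z_2,z_4)=(0,1,\infty)$ gives (\ref{eq:two-c}), with $t=z_3$. On the other hand, let $z_1,z_2$ be the roots of $g$ and $z_3,z_4$ those of $h$. Then $d^3g\doteq g(\infty)^2(z_1-z_2)\,dg(\infty)\,dz_1\,dz_2$, and likewise for $h$. After scaling all the points by $1/b_4$, we see that (\ref{eq:two-a}) is $\dlog g(\infty)\dlog h(\infty)\dlog b_4$ times the form on the slice $(b_4,b_5,b_6)=(1,0,\infty)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Let $p$ be odd. We have
$$[b^r]\bigl(b(b-1)(b-t)\bigr)^{r/2}=\pm\sum_k\binom{r/2}k^2t^k\equiv\pm Z_2(t/16)\bmod(p,t^p).$$
Since $16^r\equiv1\bmod p$, Lemma~\ref{lem:read}(2) applied to (\ref{eq:two-c}) gives $-c_2[\Gamma_2]_p=[t^r]Z_2^6$. By Proposition~\ref{prop:series} this is $a_{2,p}$.

For $p=2$, the automorphism $(1\,2)(1^*\,2^*)$ of $H$ has six fixed vertices, which span seven edges. So $c_2[\Gamma_2]_2=0$ by Lemma~\ref{lem:two}, in agreement with $a_{2,2}=-8$.
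\end{proof}

\end{document}
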